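\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\title[Quasi-K\"ahler weighted right-angled Artin groups]{Quasi-K\"ahler weighted right-angled Artin groups, commensurability and profinite completions}
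\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a weighted right-angled Artin group is quasi-K\"ahler exactly when it is a product of free groups and groups $\langle a,b\mid [a,b]^m=1\rangle$. This answers a question of Liu and Liu. The same decomposition holds as soon as one finite-index subgroup has the profinite completion of a quasi-K\"ahler group, or of the fundamental group of a normal complex variety. More generally, we solve Serre's problem, in its quasi-projective, quasi-K\"ahler and profinite forms, for all groups commensurable with Coxeter groups. We also prove that every quasi-K\"ahler subgroup of a weighted right-angled Artin group, or of a Coxeter group, is quasi-projective.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Serre's problem}
Serre asked which groups are fundamental groups of smooth complex algebraic varieties. The groups arising from connected smooth quasi-projective varieties are called \emph{quasi-projective}. We consider two wider classes as well. Throughout, $\wh G$ is the profinite completion of $G$.

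\begin{definition}
A \emph{quasi-K\"ahler manifold} is the complement of a normal crossing divisor in a connected compact K\"ahler manifold. Its fundamental group is a \emph{quasi-K\"ahler group}. A \emph{normal quasi-K\"ahler space} is a normal complex space $X$ admitting a proper bimeromorphic holomorphic map $Y\to X$ from a quasi-K\"ahler manifold. A finitely generated group $G$ is \emph{profinitely quasi-K\"ahler} if $\wh G\cong\wh{\pi_1(X)}$ for some normal quasi-K\"ahler space $X$.
\end{definition}

By Chow's lemma and resolution of singularities, every connected normal complex algebraic variety is a normal quasi-K\"ahler space. So $G$ is profinitely quasi-K\"ahler whenever $\wh G$ is the \'etale fundamental group of such a variety. We have
\[
\text{quasi-projective}\ \Longrightarrow\ \text{quasi-K\"ahler}\ \Longrightarrow\ \text{profinitely quasi-K\"ahler}.
\]
There is no general reason for these implications to be reversible. In the compact setting, for instance, a residually finite group can share its profinite completion with a K\"ahler group without being K\"ahler \cite{DHZ}.

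\subsection{Weighted right-angled Artin groups}
The following groups were introduced by Liu and Liu \cite{LL}.

\begin{definition}
Let $\Gamma_\ell=(V,E,\ell)$ be a finite simple graph with weights $\ell\colon E\to\Z_{>0}$. Its \emph{weighted right-angled Artin group} is
\[
G_{\Gamma_\ell}=\langle v\in V\mid [v,w]^{\ell(\{v,w\})}=1\text{ for }\{v,w\}\in E\rangle,\qquad [v,w]=vwv^{-1}w^{-1}.
\]
\end{definition}

The \emph{join} of two weighted graphs connects each vertex of the first to each vertex of the second by an edge of weight one. It corresponds to the direct product of groups. The edgeless graph $D_r$ on $r$ vertices gives the free group $\F_r$. The graph $S_m$ consisting of one edge of weight $m$ gives $Q_m=\langle a,b\mid[a,b]^m=1\rangle$.

When all weights are one, Dimca, Papadima and Suciu \cite[Theorem 11.7]{DPS} proved that $G_{\Gamma_\ell}$ is quasi-K\"ahler exactly when it is a product of free groups. Arapura, Dimca and Hain \cite{ADH} obtained the same list for normal varieties. For general weights, Liu and Liu determined the K\"ahler groups and asked for the quasi-K\"ahler ones \cite[Question 1.8]{LL}. Liu and Xu settled the algebraic case.

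\begin{theorem}[\cite{LX}]\label{thm:LX}
The group $G_{\Gamma_\ell}$ is quasi-projective if and only if $\Gamma_\ell$ is a join of graphs $D_r$ and $S_m$.
\end{theorem}

\subsection{Main results}
Our first theorem answers the question of Liu and Liu. It also shows that the conclusion of Theorem \ref{thm:LX} is forced by the finite quotients of any one finite-index subgroup.

\begin{theorem}\label{thm:main}
For $G=G_{\Gamma_\ell}$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $G$ is quasi-projective;
\item $G$ is quasi-K\"ahler;
\item some finite-index subgroup of $G$ is profinitely quasi-K\"ahler;
\item $G$ is a finite direct product of groups $\F_r$ and $Q_m$, with $r,m\geq1$;
\item $\Gamma_\ell$ is a join of graphs $D_r$ and $S_m$.
\end{enumerate}
\end{theorem}

Two groups are \emph{commensurable} if they have isomorphic finite-index subgroups. All Coxeter groups below are finitely generated. Each $G_{\Gamma_\ell}$ has finite index in a Coxeter group (Lemma \ref{lem:embed}), so the next theorem covers every group commensurable with a weighted right-angled Artin group.

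If a finite group $\Phi$ acts, faithfully or not, on a connected manifold $M$, we write $\pi_1^{\orb}([M/\Phi])$ for the group of pairs consisting of an element of $\Phi$ and a lift of it to the universal cover. This is an extension of $\Phi$ by $\pi_1(M)$.

\begin{theorem}\label{thm:comm}
For a group $G$ commensurable with a Coxeter group, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $G$ is quasi-projective;
\item $G$ is quasi-K\"ahler;
\item $G$ is profinitely quasi-K\"ahler;
\item $G\cong\pi_1^{\orb}([M/\Phi])$, where $M$ is a finite product of smooth algebraic curves and $\Phi$ is a finite group acting algebraically on $M$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:cox}
A Coxeter group $W$ satisfies these conditions if and only if each irreducible factor is finite, affine, or a free product of groups of order two. Some finite-index subgroup of $W$ satisfies them if and only if each irreducible factor is finite, affine, virtually free, or the reflection group of a compact hyperbolic polygon.
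\end{corollary}

The equivalence of (i) and (ii) extends to subgroups of arbitrary index.

\begin{theorem}\label{thm:sub}
Suppose that a finite-index subgroup of $G$ embeds in a weighted right-angled Artin group or, more generally, in a Coxeter group. Then $G$ is quasi-K\"ahler if and only if it is quasi-projective.
\end{theorem}

\subsection{Outline of the proof and comparison with earlier work}
The argument of \cite{LX} computes jump loci from the defining presentation, and uses the description of translated components for algebraic varieties. We use neither, and our proof is independent of Theorem \ref{thm:LX}. It has three steps.
\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item Every epimorphism from $\wh{\pi_1(X)}$ onto a nonabelian free profinite group factors through a fibration of $X$ over a hyperbolic orbifold curve.
\item If an irreducible Coxeter group, neither finite nor affine, virtually has this factorization property, then it is virtually a free or surface group. This already gives Theorem \ref{thm:main}.
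\item Deck transformations act holomorphically on the base curves. This decides which finite extensions occur.
\end{enumerate}

The model for Step 2 is the work of Py \cite{Py}. He used trees of walls and harmonic maps to find the irreducible factors of Coxeter groups commensurable with compact K\"ahler groups. Closest to our argument is a result of Wu and Ye \cite[Proposition 7.2]{WY}, deduced from Arapura's theorem. It says that a quasi-projective group acting faithfully and minimally on a tree with separable edge stabilizers is virtually a free or surface group. Lemma \ref{lem:tree} is a profinite form of this idea. In our setting there is no given homomorphism between $\pi_1(X)$ and the Coxeter group, so $\pi_1(X)$ does not come with an action on the trees. We return from the completion to the discrete group by means of $L^2$-Betti numbers and virtual retractions.

For compact K\"ahler manifolds, profinite detection of fibrations is due to Hughes, Llosa Isenrich, Py, Stover and Vidussi \cite{HLPSV}; see also \cite{Cat}. Jump loci of a normal variety and of its resolution are compared in \cite{ADH}. Profinite recognition of virtually surface Coxeter groups appears in \cite{HMV}, and we include a proof of the form we need. Lemma \ref{lem:embed} adapts the construction of Davis and Januszkiewicz \cite{DJ} to weights. The use of an orbifold base in Theorem \ref{thm:sub} parallels work on projective realization of compact K\"ahler groups \cite{CCE,JL}.

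\subsection{Organization}
Section \ref{sec:pre} collects facts on profinite groups, Coxeter groups and quasi-K\"ahler spaces. Section \ref{sec:proof} carries out the three steps and deduces Theorems \ref{thm:main} and \ref{thm:comm} and Corollary \ref{cor:cox}. Its last subsection proves Theorem \ref{thm:sub}.

\section{Preliminaries}\label{sec:pre}

\subsection{Profinite groups}
For profinite groups, homomorphisms are continuous and generation is topological. We write $d(\cdot)$ for the minimal number of generators.

A \emph{curve group} is the fundamental group of a smooth algebraic curve of negative Euler characteristic. Thus it is a nonabelian free group of finite rank or a closed orientable surface group of genus at least two. A group is \emph{Fuchsian} if it is isomorphic to a lattice in $\Aut(\D)\cong\mathrm{PSL}_2(\mathbb R)$, where $\D$ is the unit disc. A Fuchsian group is virtually a curve group and has no nontrivial finite normal subgroup. Curve groups and $\Z^2$ are good in the sense of Serre: they have the same cohomology with finite coefficients as their completions. In particular these completions are torsion-free.

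We use L\"uck's approximation theorem \cite{Luck}. If $H$ is finitely presented and $(H_j)$ is a descending chain of finite-index normal subgroups with trivial intersection, then
\[
b_1^{(2)}(H)=\lim_j\frac{b_1(H_j)}{[H:H_j]}.
\]
This number is positive when $H$ is virtually a curve group. The next lemma is well known.

\begin{lemma}\label{lem:normal}
Let $H$ be finitely presented and residually finite, with $b_1^{(2)}(H)>0$. Let $N$ be a finitely generated closed normal subgroup of infinite index in $\wh H$. Then $N$ is finite. If $H$ is virtually a curve group and has no nontrivial finite normal subgroup, then $N=1$.
\end{lemma}

\begin{proof}
Choose a descending chain $(U_j)$ of open normal subgroups of $\wh H$ with trivial intersection. Put $a_j=[N:N\cap U_j]$ and $c_j=[\wh H:NU_j]$. Then $[\wh H:U_j]=a_jc_j$, and
\[
b_1(H\cap U_j)\leq d(U_j)\leq a_j\,d(N)+c_j\,d(\wh H).
\]
If $N$ were infinite, both $a_j$ and $c_j$ would tend to infinity, giving $b_1^{(2)}(H)=0$.

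For the last claim, choose a normal curve group $R$ of finite index in $H$ with $\wh R\cap N=1$. The centralizer of $R$ in $H$ is finite and normal, hence trivial. So $H/R$ embeds in $\Out(R)$. The kernel of the action of $\Out(R)$ on $H_1(R,\Z)$ is torsion-free, so $H/R=\wh H/\wh R$ acts faithfully on $H_1(R,\Z)\otimes\wh\Z$. But $N$ embeds in $\wh H/\wh R$ and centralizes $\wh R$. Hence $N=1$.
\end{proof}

\begin{definition}
A finitely generated profinite group $\Pi$ is \emph{fibred} if the following holds for every open subgroup $U$ and every epimorphism $q\colon U\to\wh{\F_r}$ with $r\geq2$. There is a finitely generated closed normal subgroup $N$ of $U$ such that $N\subseteq\ker q$ and $U/N\cong\wh\Delta$ for some Fuchsian group $\Delta$.
\end{definition}

\begin{lemma}\label{lem:quot}
If $\Pi$ is fibred, so are its open subgroups and its quotients by finitely generated closed normal subgroups.
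\end{lemma}

\begin{proof}
The first claim is immediate. Let $M$ be a finitely generated closed normal subgroup, let $U\supseteq M$ be open, and let $q\colon U\to\wh{\F_r}$ be an epimorphism killing $M$. Take $N$ as in the definition. The image of $M$ in $U/N$ is killed by $q$, so it has infinite index. By Lemma \ref{lem:normal} it is trivial. Thus $N/M$ is the required subgroup of $U/M$.
\end{proof}

\subsection{Weighted right-angled Artin groups and Coxeter groups}

\begin{lemma}\label{lem:embed}
Let $W(\Gamma_\ell)$ be the Coxeter group with generators $r_v,s_v$ for $v\in V$, where $m(r_v,s_v)=\infty$ and, for $v\neq w$,
\[
m(r_v,r_w)=m(r_v,s_w)=2,\qquad
m(s_v,s_w)=\begin{cases}2\ell(\{v,w\})&\text{if }\{v,w\}\in E,\\ \infty&\text{otherwise.}\end{cases}
\]
Then $W(\Gamma_\ell)\cong G_{\Gamma_\ell}\rtimes(\Z/2)^V$. The irreducible factors of $W(\Gamma_\ell)$ are the groups $W(\Gamma')$, where $\Gamma'$ runs over the join-indecomposable factors of $\Gamma_\ell$.
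\end{lemma}

\begin{proof}
Since $[v^{-1},w]=v^{-1}[v,w]^{-1}v$, inverting $v$ and fixing the other generators defines an automorphism $r_v$ of $G_{\Gamma_\ell}$. These involutions commute. In the semidirect product, put $s_v=vr_v$. The relation $r_vvr_v=v^{-1}$ becomes $s_v^2=1$. For $w\neq v$, the relation $[r_w,v]=1$ becomes $[r_w,s_v]=1$. Finally,
\[
(s_vs_w)^2=(vw\,r_vr_w)^2=vwv^{-1}w^{-1}.
\]
So this change of generators gives the stated Coxeter presentation.

In the Coxeter diagram, $r_v$ is attached only to $s_v$. The nodes $s_v$ and $s_w$ are attached unless $\{v,w\}$ is an edge of weight one. This gives the last claim.
\end{proof}

We quote the following results; see \cite{Dav} for general background.

\begin{proposition}\label{prop:cox}
Let $W$ be a Coxeter group.
\begin{enumerate}[label=(\arabic*)]
\item A torsion-free finite-index subgroup $H$ acts without inversions on trees $T_1,\dots,T_k$, and the diagonal action on the product of their vertex sets is free. Each edge stabilizer is the centralizer in $H$ of a reflection of $W$. \textup{(}See \cite{DrJ} and \cite[Section 3]{Py}. Inversions are removed by passing to the subgroup preserving the bipartitions.\textup{)}
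\item Suppose that $W$ is irreducible, infinite and not affine. Let $\mathsf E$ be its Tits representation modulo the radical of the Tits form. Then $\dim\mathsf E\geq3$, and $W$ acts faithfully on $\mathsf E$ with Zariski dense image in the orthogonal group \cite{BH,Cor}. Proper standard parabolic subgroups have infinite index \cite{Deo}.
\item Finitely generated abelian subgroups of $W$ are virtual retracts, that is, retracts of finite-index subgroups \cite{HW10,Min}. If $W$ contains no $\Z^2$, then it is hyperbolic by Moussong's theorem, and every quasiconvex subgroup has a finite-index subgroup which is a virtual retract \cite{HW08,HW10}.
\item Join two Coxeter generators $s,t$ when $m(s,t)<\infty$. If this graph has no induced cycle of length at least four, and each complete subgraph generates a finite group, then $W$ is virtually free \cite{MT}.
\end{enumerate}
\end{proposition}

Centralizers in a residually finite group are separable, that is, closed in the profinite topology. Hence every subgroup of $H$ acts on the trees in (1) with separable edge stabilizers.

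In the situation of (2), finite-index subgroups of $W$ act absolutely irreducibly on $\mathsf E$. In particular $W$ is not virtually abelian. A finite normal subgroup is centralized by a finite-index subgroup, so it acts by scalars and is central. It is therefore trivial, because infinite irreducible Coxeter groups have trivial centre.

\subsection{Quasi-K\"ahler and quasi-projective groups}
A connected finite cover of a quasi-K\"ahler manifold is quasi-K\"ahler: one extends it to a branched cover of the compactification and resolves the singularities. Pulling back resolutions gives the same statement for normal quasi-K\"ahler spaces. So finite-index subgroups of profinitely quasi-K\"ahler groups are profinitely quasi-K\"ahler. Quasi-projective groups are closed under finite products and under passage to finite-index subgroups.

A resolution $\nu\colon Y\to X$ of a normal space is proper with connected fibres. Hence a covering of $Y$ which is trivial on every fibre descends to $X$. Thus $\pi_1(X)$ is the quotient of $\pi_1(Y)$ by the normal closure of the loops lying in fibres of $\nu$.

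Write $\Char(Y)=\Hom(\pi_1(Y),\C^*)$, and let $\cV^1(Y)$ be the Zariski closed set of characters $\chi$ with $H^1(Y,\C_\chi)\neq0$. A surjective holomorphic map from $Y$ to a smooth algebraic curve is \emph{admissible} if, after blowing up the boundary of $Y$, it extends to a holomorphic map of compactifications with connected fibres.

\begin{theorem}[Arapura {\cite[Section V]{Ara}}; see also \cite{DPS}]\label{thm:arapura}
Let $Y$ be a quasi-K\"ahler manifold. Every positive-dimensional irreducible component of $\cV^1(Y)$ through the trivial character equals $g^*\Char(C)$ for an admissible map $g\colon Y\to C$ onto a curve of negative Euler characteristic.
\end{theorem}

The next three lemmas are standard.

\begin{lemma}\label{lem:fibre}
Let $g\colon\ov Y\to\ov B$ be a surjective holomorphic map with connected fibres from a connected compact complex manifold to a smooth projective variety. Let $Y\subseteq\ov Y$ be the complement of a normal crossing divisor, and let $F$ be a general fibre of $g|_Y$. Then the image $K$ of $\pi_1(F)$ in $\pi_1(Y)$ is finitely generated and normal. For every sufficiently small dense Zariski open $B^0\subseteq\ov B$, the group $\pi_1(Y)/K$ is obtained from $\pi_1(B^0)$ by killing the images of the meridians of the divisorial components of $Y\setminus g^{-1}(B^0)$.
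\end{lemma}

\begin{proof}
Choose $B^0$ so that over it $g$ is a submersion on $\ov Y$ and on all boundary strata. Then $Y^0=Y\cap g^{-1}(B^0)\to B^0$ is a fibre bundle. Its fibre $F$ is connected and has finite homotopy type. So $\pi_1(F)\to\pi_1(Y^0)\to\pi_1(B^0)\to1$ is exact. The map $\pi_1(Y^0)\to\pi_1(Y)$ is onto, and its kernel is normally generated by the stated meridians.
\end{proof}

\begin{lemma}\label{lem:serre}
If a finite group $\Phi$ acts algebraically on a connected smooth quasi-projective variety $M$, then $\pi_1^{\orb}([M/\Phi])$ is quasi-projective.
\end{lemma}

\begin{proof}
By \cite{Ser}, $\Phi$ acts freely on a simply connected smooth projective variety $M'$. The variety $(M\times M')/\Phi$ has the required fundamental group.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $G'$ be a finite-index normal subgroup of a finitely generated group $G$. Let $Z\subseteq G'$ be a normal subgroup of $G$ which injects into $H_1(G',\Q)$. Then $G$ has an affine action on $Z_\Q=Z\otimes\Q$ in which $G'$ acts by translations and each $z\in Z$ acts as translation by $z$.
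\end{lemma}

\begin{proof}
The group $Z$ is free abelian of finite rank and central in $G'$. Choose a homomorphism $G'\to Z_\Q$ which is the identity on $Z$. Averaging over $G/G'$ makes it $G$-equivariant. Since $H^1(G,Z_\Q)\cong\Hom(G',Z_\Q)^{G/G'}$, it then extends to a cocycle on $G$.
\end{proof}

By Lemma \ref{lem:serre}, Fuchsian groups are quasi-projective. So are finitely generated virtually abelian groups: take $Z=G'\cong\Z^n$ in Lemma \ref{lem:affine}, and let $G/Z$ act on $(Z\otimes\C)/Z\cong(\C^*)^n$.

\section{Proofs of the main results}\label{sec:proof}

\subsection{Step 1}
We first produce fibrations from profinite data.

\begin{proposition}\label{prop:fibration}
Let $X$ be a normal quasi-K\"ahler space with quasi-K\"ahler resolution $\nu\colon Y\to X$. Put $P=\pi_1(X)$, and let $q\colon\wh P\to\wh{\F_r}$ be an epimorphism with $r\geq2$. Then there is a holomorphic map $f\colon X\to C$ to a curve of negative Euler characteristic, with $f\nu$ admissible, such that the image $K\subseteq P$ of the fundamental group of a general fibre of $f\nu$ has these properties:
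\begin{enumerate}[label=(\arabic*)]
\item $K$ is finitely generated and normal, and $q(K)=1$;
\item $f$ identifies $P/K$ with the orbifold fundamental group of $C$ for some finite set of cone points. In particular $P/K$ is Fuchsian.
\end{enumerate}
Consequently, the completion of a profinitely quasi-K\"ahler group is fibred.
\end{proposition}

\begin{proof}
Let $\chi$ be a character of $\F_r$ with finite image $A$. Through $q$ it defines a character $\chi_P$ of $P$ with the same image. The completion of $\ker\chi_P$ surjects onto that of $\ker\chi$. For any prime $p$ we therefore have an $A$-equivariant surjection
\[
H_1(\ker\chi_P,\Q_p)\longrightarrow H_1(\ker\chi,\Q_p)\cong\Q_p\oplus\Q_p[A]^{r-1}.
\]
So every complex character of $A$ occurs in $H_1(\ker\chi_P,\C)$. Hence $H^1(P,\C_{\chi_P})\neq0$. Since $\pi_1(Y)\to P$ is onto, $\nu^*\chi_P\in\cV^1(Y)$.

The characters $\nu^*\chi_P$ form a group isomorphic to $(\Q/\Z)^r$. This group is infinite and divisible, so its Zariski closure $\mathbb T$ is a connected torus of positive dimension. It lies in $\cV^1(Y)\cap\nu^*\Char(X)$. Theorem \ref{thm:arapura} gives an admissible map $g\colon Y\to C$ with $\mathbb T\subseteq g^*\Char(C)$.

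Passing to Lie algebras, we find $0\neq a\in H^1(C,\C)$ with $g^*a\in\nu^*H^1(X,\C)$. Let $L$ be a resolution of an irreducible component of a fibre of $\nu$. It is a compact connected manifold on which $a$ pulls back to zero. A nonconstant map $L\to C$ would be surjective, and its image on fundamental groups would have finite index. It would then be injective on $H^1(-,\C)$. Hence $g$ is constant on the fibres of $\nu$. By normality, $g=f\nu$ with $f$ holomorphic.

By Lemma \ref{lem:fibre}, $K$ is finitely generated and normal. Moreover $P/K$ is obtained from $\pi_1(C^0)$, for a cofinite set $C^0\subseteq C$, by killing two families of elements. Let $\mu_c$ denote a small loop around $c\in C$.
\begin{itemize}
\item The first family comes from meridians of components of the fibres $g^{-1}(c)$ with $c\notin C^0$. These give positive powers of $\mu_c$, up to conjugacy. Every $c\notin C^0$ occurs, since $g$ is onto.
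\item The second comes from loops in fibres of $\nu$. Such a loop lies in some $g^{-1}(c)$ and can be pushed off it inside the preimage of a small disc. So it also gives a conjugate of a power of $\mu_c$, which is trivial if $c\in C^0$.
\end{itemize}
Thus $P/K=\pi_1(C^0)/\langle\!\langle\mu_c^{m_c}:c\notin C^0\rangle\!\rangle$ with all $m_c\geq1$. Since $C$ has negative Euler characteristic, this proves (2).

All the characters $\chi_P$ are trivial on $K$. So the closure of $q(K)$ lies in the closed commutator subgroup of $\wh{\F_r}$. It is finitely generated, normal and of infinite index, hence trivial by Lemma \ref{lem:normal}. This proves (1).

The closure $\ov K$ of $K$ in $\wh P$ satisfies $\wh P/\ov K=\wh{P/K}$. The last assertion follows by applying the above to all connected finite covers of $X$.
\end{proof}

\subsection{Step 2}
We now determine the Coxeter groups whose completions have a fibred open subgroup.

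\begin{lemma}\label{lem:tree}
Let a finitely generated group $H$ act minimally and without inversions on a tree $T$, with separable edge stabilizers. Assume that $T$ is neither a point nor a line. Then there are a finite-index normal subgroup $H_0$ and an epimorphism $q\colon H_0\to\F_r$, with $r\geq2$, having the following property. If $N\subseteq\ker\wh q$ is a finitely generated closed normal subgroup of $\wh{H_0}$, then the preimage of $N$ in $H_0$ acts trivially on $T$.
\end{lemma}

\begin{proof}
By minimality, $H\backslash T$ is finite and $T$ is the union of the axes of the hyperbolic elements. Every vertex has valence at least two, and some vertex has valence at least three.

Let $e\neq e'$ be oriented edges. There is a finite-index normal subgroup $H'$ with $e'\notin H'e$. Indeed, if $e'=he$, then separability lets us arrange $h\notin H'\,\mathrm{Stab}(e)$. By normality, all $H$-translates of the pair $e,e'$ also have distinct images in $H'\backslash T$.

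Applying this to finitely many pairs, we obtain $H_0$ such that the finite graph $H_0\backslash T$ has all valences at least two and one valence at least three. Its Euler characteristic is negative. Let $q\colon H_0\to\pi_1(H_0\backslash T)=\F_r$ be the natural epimorphism. Let $N$ be as in the statement, and let $M\subseteq H_0$ be its preimage.

Suppose that some $g\in M$ is hyperbolic. Its axis has finitely many vertices modulo $\langle g\rangle$. So there is a finite-index normal subgroup $H_1\subseteq H_0$ of $H$ such that the axis projects to $H_1\backslash T$ without backtracking. A positive power $g^n\in H_1$ then has nontrivial image under $q_1\colon H_1\to\pi_1(H_1\backslash T)$.

On the other hand, $q|_{H_1}$ factors through $q_1$ and has finite-index image in $\F_r$. Hence $\pi_1(H_1\backslash T)$ is nonabelian, and $\wh{q_1}(N\cap\wh{H_1})$ has infinite index in its completion. This subgroup is closed, normal and finitely generated, so it is trivial by Lemma \ref{lem:normal}. This contradicts $q_1(g^n)\neq1$.

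Thus all elements of $M$ are elliptic, and $M$ fixes either a vertex or a unique end. In the second case $H_0$ fixes that end. Sending each vertex to the edge pointing towards the end is then an $H_0$-equivariant bijection from vertices to edges. This would make the Euler characteristic of $H_0\backslash T$ zero. So the fixed set of $M$ is a nonempty $H_0$-invariant subtree. It contains all axes of elements of $H_0$, hence all axes of elements of $H$, and equals $T$.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $H$ be finitely generated and residually finite, with $\wh H\cong\wh R$ for a curve group $R$. Let $\Sigma$ be a virtual retract of $H$ which is the fundamental group of a closed orientable surface of genus at least one. Then $\Sigma$ has finite index in $H$.
\end{lemma}

\begin{proof}
The hypothesis on $H$ passes to finite-index subgroups, so we may assume that there is a retraction $H\to\Sigma$. It gives maps $i\colon\wh\Sigma\to\wh R$ and $\pi\colon\wh R\to\wh\Sigma$ with $\pi i=\mathrm{id}$. By goodness, $i$ induces a surjective ring homomorphism
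\[
i^*\colon H^*(R,\Z/3)\longrightarrow H^*(\Sigma,\Z/3).
\]
So $R$ is a closed surface group, and $i^*$ is bijective in degree two. By Poincar\'e duality, $i^*$ is injective in degree one. Hence $R$ and $\Sigma$ have the same genus. Finitely generated profinite groups are Hopfian, so $\pi$ is injective. By residual finiteness, $H=\Sigma$.
\end{proof}

\begin{proposition}\label{prop:factors}
Let $W$ be a Coxeter group such that $\wh W$ has a fibred open subgroup. Then each irreducible factor of $W$ is finite, affine, virtually free, or the reflection group of a compact hyperbolic polygon.
\end{proposition}

\begin{proof}
The fibred open subgroup contains a product of open subgroups of the completed factors. By Lemma \ref{lem:quot}, each of these is fibred. So we may assume that $W$ is irreducible, infinite and not affine.

\smallskip\noindent\emph{Step A: a faithful action on a tree.}
Take $H$ as in Proposition \ref{prop:cox}(1), small enough that $\wh H$ is fibred. There is a tree $T_i$ in which $H$ fixes no vertex. Let $T\subseteq T_i$ be the minimal invariant subtree, and let $\alpha\in\mathsf E$ be a root of the reflection attached to an edge of $T$.

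An element $g\in H$ acting trivially on $T$ centralizes all $H$-conjugates of this reflection. Hence $g(h\alpha)=\pm h\alpha$ for all $h\in H$. These vectors span $\mathsf E$ by irreducibility, so $g^2=1$ by faithfulness, and thus $g=1$. Therefore $H$ acts faithfully on $T$. Since $H$ is not virtually abelian, $T$ is not a line.

\smallskip\noindent\emph{Step B: the completion.}
Take $H_0$ and $q$ from Lemma \ref{lem:tree}. Since $\wh H$ is fibred, there is a finitely generated closed normal subgroup $N\subseteq\ker\wh q$ with $\wh{H_0}/N\cong\wh\Delta$, where $\Delta$ is Fuchsian. By Lemma \ref{lem:tree} and Step A, $H_0\cap N=1$.

Choose a descending chain of finite-index normal subgroups $\Delta_j$ of $\Delta$, for $j\geq1$, whose closures in $\wh\Delta$ have trivial intersection. Let $H_j$ be the preimage of $\wh{\Delta_j}$ in $H_0$. Then $\bigcap_jH_j=1$ and $[H_0:H_j]=[\Delta:\Delta_j]$. Also $\wh{H_j}$ surjects onto $\wh{\Delta_j}$, so $b_1(H_j)\geq b_1(\Delta_j)$. L\"uck's theorem gives
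\[
b_1^{(2)}(H_0)\geq b_1^{(2)}(\Delta)>0.
\]
By Lemma \ref{lem:normal}, $N$ is finite. Hence $W$ has a finite-index subgroup $H'$ with $\wh{H'}\cong\wh R$ for a curve group $R$.

\smallskip\noindent\emph{Step C: the discrete group.}
The intersection of $H'$ with a virtual retract of $W$ is a virtual retract of $H'$. Since $W$ is not virtually abelian, Proposition \ref{prop:cox}(3) and Lemma \ref{lem:retract} show that $W$ contains no $\Z^2$. So $W$ is hyperbolic.

Suppose that $W$ is not virtually free. We find a surface subgroup as in \cite{GLR}. The graph of Proposition \ref{prop:cox}(4) contains an induced cycle of length at least four, or a complete subgraph generating an infinite group. In the latter case choose a minimal such subgraph. The corresponding parabolic subgroup $W_I$ is a polygon group in the first case, and a simplex group in the second by Lann\'er's theorem \cite[Section 6.9]{Dav}. In both cases it is a cocompact Euclidean or hyperbolic reflection group of dimension $n\geq2$. As there is no $\Z^2$, it acts on the real hyperbolic space $\mathbb H^n$.

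The plane spanned by a two-dimensional face of the fundamental polytope has a locally finite family of translates. So its stabilizer acts cocompactly on it. This gives a closed orientable surface subgroup $\Sigma$ which is quasiconvex in $W_I$, and hence in $W$. By Proposition \ref{prop:cox}(3) and Lemma \ref{lem:retract}, $\Sigma$ has finite index in $W$. Therefore $n=2$, and $W_I=W$ by Proposition \ref{prop:cox}(2).
\end{proof}

\subsection{Step 3}
The first two steps concern a group only up to finite index. The next result controls finite extensions.

\begin{proposition}\label{prop:fuchsian}
Let $\Lambda$ be virtually a curve group, with no nontrivial finite normal subgroup. Suppose that $\Lambda$ is a quotient of a profinitely quasi-K\"ahler group by a finitely generated normal subgroup. Then $\Lambda$ is Fuchsian.
\end{proposition}

\begin{proof}
There are a normal quasi-K\"ahler space $X$, with $P=\pi_1(X)$, and an epimorphism $\wh P\to\wh\Lambda$ with finitely generated kernel $M$. Choose a normal curve group $R$ of finite index in $\Lambda$, and put $\Phi=\Lambda/R$. Let $X'\to X$ be the corresponding $\Phi$-cover, with resolution $\nu$ and fundamental group $P'$.

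\smallskip\noindent\emph{Step A: $\wh\Lambda$ is the completion of a Fuchsian group.}
Choose an epimorphism $R\to\F_2$. Apply Proposition \ref{prop:fibration} to $\wh{P'}\to\wh R\to\wh{\F_2}$, obtaining $f\colon X'\to C$ and $K\subseteq P'$. Both $M$ and $\ov K$ are finitely generated and die in $\wh{\F_2}$. Lemma \ref{lem:normal}, applied in $\wh{P'}/\ov K$ and in $\wh{P'}/M$, gives $\ov K=M$.

So $P'/K$ embeds in the torsion-free group $\wh R$. Hence there are no cone points, and $P'/K=\pi_1(C)$. It also follows that $K$ is the preimage of $M$ in $P$, so $K$ is normal in $P$.

Let $\gamma\in\Phi$ be a deck transformation. Since $K$ is normal in $P$, the map $(f\gamma)_*$ kills $K$. On a general fibre $F$ of $f\nu$, the map $f\gamma\nu$ therefore lifts to $\D$. A bounded holomorphic function on $F$ extends to its compactification and is constant. Thus $f\gamma=\gamma_Cf$ over a cofinite set $C^0$, for a holomorphic map $\gamma_C\colon C^0\to C$. Because $f\nu$ is open and surjective, $\gamma_C$ extends continuously, hence holomorphically, to $C$.

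We obtain a holomorphic action of $\Phi$ on $C$ for which $f$ is equivariant. Hence
\[
\Delta:=P/K\cong\pi_1^{\orb}([C/\Phi]),\qquad \wh\Delta=\wh P/M=\wh\Lambda.
\]
This identification takes $\wh{\pi_1(C)}$ to $\wh R$. The group $\Delta$ is residually finite and maps onto a lattice in $\Aut(\D)$ with finite kernel. That kernel is normal in $\wh\Lambda$, hence trivial by Lemma \ref{lem:normal}. So $\Delta$ is Fuchsian.

\smallskip\noindent\emph{Step B: $R$ is a closed surface group.}
By goodness, $H^2(R,\Z/3)\cong H^2(C,\Z/3)$ as $\Phi$-modules. The action on the right is trivial, since $\Phi$ acts holomorphically. The centralizer of $R$ in $\Lambda$ is trivial. So $\Phi$ is a finite group of orientation-preserving mapping classes, and $\Lambda$ is its preimage in $\Aut(R)$. By Nielsen realization \cite{Ker}, $\Lambda$ is Fuchsian.

\smallskip\noindent\emph{Step C: $R$ is free.}
Now $C$ is noncompact, so $\Delta$ is a free product of cyclic groups. Thus $\wh\Lambda$ is a free profinite product of finite cyclic groups and copies of $\wh\Z$. In a free profinite product of finitely many groups, each finite subgroup is conjugate into a factor, and the factors are malnormal \cite{HR}. Hence every nontrivial finite subgroup of $\Lambda$ has finite cyclic normalizer.

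Write the virtually free group $\Lambda$ as the fundamental group of a finite graph of finite groups. After collapsing edges, we may assume that the group of each non-loop edge is proper in both adjacent vertex groups. All vertex groups are cyclic. The group of a non-loop edge is normalized by the two adjacent vertex groups, which generate an infinite group. The group of a loop is normalized by the stable letter, since a cyclic group has at most one subgroup of each order. Therefore all edge groups are trivial.

So $\Lambda$ is a free product of cyclic groups, and hence is the orbifold fundamental group of a punctured sphere with cone points. It is not virtually abelian, so this orbifold is hyperbolic and $\Lambda$ is Fuchsian.
\end{proof}

\subsection{The classification and its consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (v)$\Rightarrow$(iv) and (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Each of $\F_r$ and $Q_m$ is abelian or Fuchsian, which gives (iv)$\Rightarrow$(i).

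Assume (iii). By Lemma \ref{lem:embed} and Proposition \ref{prop:fibration}, the completion of $W(\Gamma_\ell)$ has a fibred open subgroup. Let $\Gamma'$ be a join-indecomposable factor of $\Gamma_\ell$. If it has no edge, it is some $D_r$. Suppose that it has an edge, of weight $m$. The irreducible group $W(\Gamma')$ has rank at least four and a label $\infty$, so it is neither finite nor affine. By Proposition \ref{prop:factors}, $G_{\Gamma'}$ is virtually a curve group. Its infinite-index subgroups are therefore virtually free.

Killing the vertices outside the chosen edge shows that $Q_m$ is a retract of $G_{\Gamma'}$. The group $Q_m$ is virtually a closed surface group of positive genus, so it is not virtually free. Hence it has finite index in $G_{\Gamma'}$. Its image in the abelianization has rank two, so $\Gamma'$ has two vertices. Thus $\Gamma'=S_m$, and (v) holds.
\end{proof}

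\begin{proof}[Proof of Theorem \ref{thm:comm}]
By Lemma \ref{lem:serre}, only (iii)$\Rightarrow$(iv) needs proof. By Propositions \ref{prop:fibration} and \ref{prop:factors}, $G$ has a finite-index subgroup $R_1\times\dots\times R_k\times A$, with each $R_i$ a curve group and $A\cong\Z^n$. Let $G'$ be a finite-index normal subgroup of $G$ inside this product, with projections $\pr_i\colon G'\to R_i$. Its centre is $Z=G'\cap A$.

A nontrivial normal subgroup of $\pr_i(G')$ has trivial centralizer in $R_i$. Hence the centralizers in $G'$ of the normal subgroups of $G'$ are exactly the groups
\[
G'\cap\Big(\prod_{i\in I}R_i\times A\Big),\qquad I\subseteq\{1,\dots,k\}.
\]
The minimal nonabelian ones are $J_i=G'\cap(R_i\times A)$. So $G$ permutes the $J_i$ by conjugation.

Let $G_i\supseteq G'$ be the normalizer of $J_i$, and let $\Lambda_i$ be its image in $\Aut(J_i/Z)$. Here $J_i/Z$ is a finite-index subgroup of $R_i$, and the map $G'\to\Lambda_i$ has kernel $\ker\pr_i$. Thus $G_i\to\Lambda_i$ has finitely generated kernel. Also $\Lambda_i$ contains the curve group $\mathrm{Inn}(J_i/Z)$ as a finite-index normal subgroup with trivial centralizer. So $\Lambda_i$ has no nontrivial finite normal subgroup. By Proposition \ref{prop:fuchsian}, it is Fuchsian.

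Choose one index $i$ in each $G$-orbit and realize $\Lambda_i$ as a lattice in $\Aut(\D)$. Induce the action of $G_i$ on $\D$ to an action of $G$ on $\D^{[G:G_i]}$. Together these give an action of $G$ on $\D^k$ which permutes the factors by biholomorphisms. The group $G'$ acts on the $j$-th factor through a torsion-free lattice, with kernel $\ker\pr_j$. Lemma \ref{lem:affine} adds an affine action of $G$ on $Z\otimes\C=\C^n$. In it, $G'$ acts through a finitely generated group of translations $L$ with $Z\subseteq L\subseteq Z_\Q$.

The resulting map $G'\to\prod_j\pr_j(G')\times L$ is injective. Its image contains $1\times Z$ and projects onto a finite-index subgroup of $\prod_j\pr_j(G')$, so it has finite index. Let $R_j'\subseteq G'$ consist of the elements acting trivially on $\C^n$ and on every disc but the $j$-th. Then $G''=R_1'\times\dots\times R_k'\times Z$ is a finite-index normal subgroup of $G$. It acts freely on $\D^k\times\C^n$, with quotient
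\[
M=C_1\times\dots\times C_k\times(\C^*)^n,\qquad C_j=R_j'\backslash\D.
\]
The $C_j$ are algebraic curves, and biholomorphisms between them are algebraic. On $(\C^*)^n$, the group $\Phi=G/G''$ acts by group automorphisms composed with translations. So $\Phi$ acts algebraically on $M$, and $G\cong\pi_1^{\orb}([M/\Phi])$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cox}]
The condition in the second assertion is necessary by Propositions \ref{prop:fibration} and \ref{prop:factors}. It is sufficient because it makes $W$ virtually a product of curve groups and a free abelian group.

Now let $W$ itself be profinitely quasi-K\"ahler, and let $W'$ be an irreducible factor which is neither finite nor affine. Then $W'$ is virtually a curve group and has no nontrivial finite normal subgroup. By Proposition \ref{prop:fuchsian} it is Fuchsian, so its finite subgroups are cyclic. Hence $m(s,t)=\infty$ for all distinct generators $s,t$ of $W'$. Conversely, each factor allowed in the first assertion is virtually abelian or Fuchsian, hence quasi-projective.
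\end{proof}

\begin{remark}
Finite nilpotent quotients do not suffice in Theorem \ref{thm:main}. In a pro-$p$ group, a relation $x^m=1$ depends only on the $p$-part of $m$. So the group of the triangle with weights $1,2,3$ has the same pro-$p$ completion as $Q_6\times\Z$ for every prime $p$. Yet this triangle does not satisfy (v).
\end{remark}

\subsection{Subgroups}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
By Lemma \ref{lem:embed}, we may assume that $G$ virtually embeds in a Coxeter group. Let $G=\pi_1(Y)$, with $Y\subseteq\ov Y$ a quasi-K\"ahler manifold. Blowing up smooth centres does not change fundamental groups. So we may assume that the algebraic reduction $g\colon\ov Y\to\ov B$ is holomorphic \cite{Uen}. Here $\ov B$ is smooth and projective, $g$ has connected fibres, and every meromorphic function on $\ov Y$ is pulled back from $\ov B$. Take $F$ and $K$ as in Lemma \ref{lem:fibre}, and put $\Theta=G/K$.

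\smallskip\noindent\emph{Step A: the fibre.}
A torsion-free finite-index subgroup $G_1\subseteq G$ acts on trees $T_i$ as in Proposition \ref{prop:cox}(1). Let $T_i'\subseteq T_i$ be a minimal $G_1$-invariant subtree. If $T_i'$ is a line, a subgroup of index at most two acts on it by translations. If $T_i'$ is neither a point nor a line, apply Lemma \ref{lem:tree} and Proposition \ref{prop:fibration}. They give a finite cover of $Y$ with an admissible map $f_i$, such that the fundamental group of a general fibre of $f_i$ acts trivially on $T_i'$.

Let $G'\subseteq G_1$ be a finite-index normal subgroup of $G$ contained in all the finite-index subgroups just obtained. Let $Y'\to Y$ be the corresponding cover, and put $Z=K\cap G'$. Then $Z$ is the image of $\pi_1(F')$, for a component $F'$ of the preimage of $F$ in $Y'$.

The meromorphic functions pulled back by the $f_i$ are algebraic over the field of meromorphic functions of $\ov Y$. Hence, for $F$ through a general point, $F'$ maps into a general fibre of each $f_i$. It follows that an element of $Z$ which vanishes in $H_1(G',\Q)$ acts trivially on every $T_i'$. Such an element is trivial, because the diagonal action is free. So $Z$ injects into $H_1(G',\Q)$.

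\smallskip\noindent\emph{Step B: reduction to $\Theta$.}
Let $A$ be the image of $G$ in the affine action of Lemma \ref{lem:affine}. It contains $Z$ with finite index, so it is quasi-projective. The homomorphism
\[
G\longrightarrow\Theta\times A\times G/G'
\]
is injective. Its image surjects onto $\Theta$ and contains $1\times Z\times1$, so it has finite index. It therefore suffices to prove that $\Theta$ is quasi-projective.

We also note that $\Theta$ is virtually torsion-free. Indeed, let $\tau\colon G'\to Z_\Q$ be the translation homomorphism. Then $\tau^{-1}(Z)=Z\times\ker\tau$ has finite index in $G$, and its image in $\Theta$ is isomorphic to the torsion-free group $\ker\tau$.

\smallskip\noindent\emph{Step C: the base.}
By Hironaka's flattening theorem \cite{Hir}, there is a smooth projective modification $\ov B_1\to\ov B$ over which the strict transform of $\ov Y$ is equidimensional. So every prime divisor of $\ov Y$ not dominating $\ov B$ maps onto a divisor under the meromorphic map $\ov Y\dashrightarrow\ov B_1$. Its meridian maps to a positive power of a meridian of that divisor.

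Choose $B^0$ in Lemma \ref{lem:fibre} so that the modification is an isomorphism over it. Then
\[
\Theta=\pi_1(B^0)/\langle\!\langle\mu_1^{m_1},\dots,\mu_t^{m_t}\rangle\!\rangle,
\]
where the $\mu_j$ are meridians of distinct prime divisors $E_j\subseteq\ov B_1\setminus B^0$. We may take $m_j\geq1$ to be the order of $\mu_j$ in $\Theta$. Remove from $\ov B_1$ the other irreducible components of $\ov B_1\setminus B^0$ and the singular locus of $\bigcup_jE_j$. Call the result $B^1$.

Let $\Phi$ be the quotient of $\Theta$ by a torsion-free normal subgroup of finite index. Let $M^0\to B^0$ be the corresponding $\Phi$-cover, and let $M$ be the normalization of $B^1$ in $M^0$. Since $B^1\setminus B^0$ is a smooth divisor, $M$ is smooth and quasi-projective. The group $\langle\mu_j\rangle\subseteq\Theta$ injects into $\Phi$, so the ramification index over $E_j$ is $m_j$.

The group $\pi_1^{\orb}([M/\Phi])$ is obtained from $\pi_1^{\orb}([M^0/\Phi])=\pi_1(B^0)$ by killing the meridians of $M\setminus M^0$. These are the conjugates of the $\mu_j^{m_j}$. Hence $\Theta\cong\pi_1^{\orb}([M/\Phi])$, which is quasi-projective by Lemma \ref{lem:serre}.
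\end{proof}

\begin{remark}
Theorem \ref{thm:sub} does not list the subgroups that occur, and condition (iv) of Theorem \ref{thm:comm} does not extend to them. Some Bestvina--Brady subgroups of products of free groups are quasi-projective without being of type $FP_\infty$ \cite{DPS08}.
\end{remark}

\end{document}
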